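\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\ee}{\mathbf e}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Extremes of L\'evy processes: a converse theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{L\'evy process, supremum, convolution equivalence, Wiener--Hopf factorization}

\begin{abstract}
Let $X(t)$ be a L\'evy process with L\'evy measure $\rho$. We prove that the relation
$$
P\Big(\sup_{0\le t\le T}X(t)>u\Big)\sim a(T)P(X(T)>u),\qquad u\to\infty,
$$
holds for all small $T$ with $a(T)\ne1$ in exactly two cases: $\rho$ is convolution equivalent and $X$ is not a subordinator, or $X$ has no positive jumps and its Laplace exponent is regularly varying with index in $(1,2]$. No regularity of $\rho$ is assumed in advance. A single $T$ suffices to identify the constant, but not to force this dichotomy. We also give a criterion for $a(T)=1$ in a wide class of processes, with or without a Brownian component, and prove Braverman's conjecture that Brownian motion is the only symmetric L\'evy process for which the ratio of the two tails has upper limit $2$.
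\end{abstract}

\maketitle

\section{Introduction}

The probability that a process exceeds a high level before a given time is a basic object of extreme value theory. In risk theory it is the probability of ruin in finite time. We study it for a L\'evy process $X(t)$, $X(0)=0$. Thus $Ee^{zX(t)}=e^{t\psi(z)}$, where
$$
\psi(z)=bz+\frac{\sigma^2z^2}2+\int_{-\infty}^\infty\big(e^{zx}-1-zx\mathbf 1(|x|\le1)\big)\rho(dx)
$$
for all complex $z$ with $E|e^{zX(1)}|<\infty$. For the remaining real $z$ we put $\psi(z)=\infty$. This formula describes the law of $X(T)$ rather than that of the supremum, so much work has gone into proving
\begin{equation}\label{rel}
P\Big(\sup_{0\le t\le T}X(t)>u\Big)\sim a\,P(X(T)>u)\quad\mbox{as }u\to\infty .
\end{equation}

Relation \eqref{rel} holds with $a=1$ if $X(T)$ is long-tailed \cite{W}; see also \cite{Ber,RS}. For convolution equivalent $\rho$ it was studied in \cite{BS,B97,AS1}, and Griffin \cite{G} found a simple formula for the constant. For Brownian motion $B(t)$ it holds with $a=2$, and for a $\gamma$-stable process without positive jumps, $1<\gamma<2$, it holds with $a=\gamma$ \cite{A,Mi}. Superexponential processes are treated in \cite{AS2}. Braverman \cite{B09} obtained $a=1$ when $\sigma>0$, $\rho((-\infty,0))<\infty$ and the right tail of $\rho$ is light. He also gave examples in which \eqref{rel} fails \cite{B00,B09}.

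These results start from a condition on the tail and deduce \eqref{rel}. We take up the opposite problem: which constants can occur in \eqref{rel}, and what does \eqref{rel} say about the process?

We assume throughout that $X(1)$ is not bounded from above; then neither is $X(t)$, for any $t>0$. Put $M(t)=\sup_{s\le t}X(s)$, $I(t)=\inf_{s\le t}X(s)$ and
$$
F_t(u)=P(X(t)>u),\qquad G_t(u)=P(M(t)>u),\qquad R_t(u)=G_t(u)/F_t(u).
$$
Let $\tau_u=\inf\{t:X(t)>u\}$ and $O_u=X(\tau_u)-u$. The symbols $X'$, $M'$, $I'$ refer to an independent copy of $X$, and $\ee_q$ is an independent exponential time with parameter $q$. Positive constants $C$ and $c$ may change from one occurrence to the next.

\section{Results}

Let $\al=\sup\{\theta\ge0:\psi(\theta)<\infty\}$. If $\re z\ge0$ and $\psi(\re z)<\infty$, put
$$
k_z(t)=\frac{Ee^{zM(t)}}{Ee^{zX(t)}},\qquad a_z(T)=\frac1T\int_0^Tk_z(t)\,dt .
$$
Denote by $\nu_K$ the restriction of $\rho$ to $(K,\infty)$, and write
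$$
\nu=\nu_1,\qquad V_j(u)=\nu^{*j}((u,\infty)),\qquad \hat\nu=\int e^{\al x}\nu(dx).
$$
Let $\Gamma$ be the smallest closed subgroup of $\R$ in which the process takes its values. Thus $\Gamma=\R$, unless $X$ is a compound Poisson process without drift on a lattice $d\Z$. We call $\rho$ {\it convolution equivalent} if $0<\al<\infty$, $\psi(\al)<\infty$ and
\begin{equation}\label{ce}
\lim_{u\to\infty}\frac{V_1(u+y)}{V_1(u)}=e^{-\al y}\quad(y\in\Gamma),\qquad
\lim_{u\to\infty}\frac{V_2(u)}{V_1(u)}=2\hat\nu .
\end{equation}
For $\Gamma=\R$ this is the usual class $\mathcal S(\al)$, and for $\Gamma=d\Z$ it is its lattice version.

The main theorem describes the processes that satisfy \eqref{rel} with $a\ne1$ on short intervals.

\begin{theorem}\label{t:main}
Let $T_0>0$. The following are equivalent.
\begin{itemize}
\item[(i)] For each $T\in(0,T_0]$ the limit $a(T)=\lim_{u\to\infty}R_T(u)\in[1,\infty]$ exists, and $a(T)\ne1$ for at least one such $T$.
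\item[(ii)] One of two conditions holds:
\begin{itemize}
\item[(A)] $\rho$ is convolution equivalent and $X$ is not a subordinator;
\item[(B)] $\rho((0,\infty))=0$ and $\psi$ is regularly varying at $+\infty$ with index $\gamma\in(1,2]$.
\end{itemize}
\end{itemize}
The limit then exists for all $T>0$. It equals $a_\al(T)>1$ in case {\rm(A)} and $\gamma$ in case {\rm(B)}.
\end{theorem}

For $\Gamma=\R$ the sufficiency of (A) and the value $a_\al(T)$ are known \cite{BS,AS1,G}. The principal assertion is that (i) implies (ii). Its starting point is that the constant can always be identified from a single $T$.

\begin{theorem}\label{t:const}
Fix $T>0$.

{\rm(a)} Let $\rho((0,\infty))>0$. Put $a^*=a_\al(T)$ if $\al<\infty$ and $\psi(\al)<\infty$, and $a^*=1$ otherwise. Then
$$
\liminf_{u\to\infty}R_T(u)\le a^*\le\limsup_{u\to\infty}R_T(u).
$$

{\rm(b)} Let $\rho((0,\infty))=0$. Then $R_T(u)$ has a limit in $[1,\infty]$ if and only if $\psi$ is regularly varying at $+\infty$. The limit is the index of $\psi$ and lies in $[1,2]$.
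\end{theorem}

Note that $a_0(T)=1$. So for every process with positive jumps the lower limit of $R_T$ is finite, and it equals $1$ unless $0<\al<\infty$ and $\psi(\al)<\infty$. Part (a) is a counterpart for suprema of the theorems of Rudin \cite{Ru} and Foss and Korshunov \cite{FK} on tails of convolutions.

In Theorem \ref{t:main}, however, one value of $T$ is not enough.

\begin{theorem}\label{t:example}
There is a compound Poisson process $Z(t)$ with positive jumps, independent of $B(t)$, such that $X(t)=B(t)+Z(t)$ satisfies \eqref{rel} with $T=1$ and $a>1$, while $\rho$ is not convolution equivalent.
\end{theorem}

We turn to $a=1$. Here we assume that
\begin{equation}\label{H}
\liminf_{t\to0}P(X(t)\ge0)>0\quad\mbox{or}\quad
\liminf_{\ell\to0}\frac{\log\rho(\{|x|>\ell\})}{\log(1/\ell)}>0 .
\end{equation}
The first alternative holds for all symmetric processes and whenever $\sigma>0$. The second one holds, for instance, for tempered stable processes of positive index with any drift. As in \cite{B00,B09}, the right tail of $\rho$ is called {\it light} if for some $K>0$ with $\nu_K\ne0$ either $\nu_K$ has bounded support or $\nu_K((u,\infty))=o(\nu_K^{*2}((u,\infty)))$.

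\begin{theorem}\label{t:one}
Assume \eqref{H}, let $\rho((0,\infty))>0$, and let $X$ not be a subordinator. Then $R_T(u)\to1$ if and only if
\begin{equation}\label{crit}
P(u<X(t)\le u+1)=o\big(P(X(T)>u)\big)\quad\mbox{for each }t<T .
\end{equation}
This condition holds for all $T$ if the right tail of $\rho$ is light.
\end{theorem}

Thus in the main theorem of \cite{B09} the negative jumps may be arbitrary, and the Brownian component may be replaced by \eqref{H}. The same method proves the conjecture stated in Section 8.2 of \cite{B09}, which was verified there for compound Poisson processes.

\begin{theorem}\label{t:conj}
Let $X$ be symmetric and $T>0$. Then $\limsup_{u\to\infty}R_T(u)=2$ if and only if $X(t)=\sigma B(t)$.
\end{theorem}

\section{Auxiliary statements}

We use several standard facts; see \cite{Be,S}. The L\'evy--It\^o decomposition and Doob's inequality give
\begin{equation}\label{sqrt}
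E\min\Big\{1,\sup_{s\le t}|X(s)|\Big\}\le C\sqrt t .
\end{equation}
For $\theta\ge0$ and $t>0$ the quantities $\psi(\theta)$, $\int e^{\theta x}\nu(dx)$ and $Ee^{\theta M(t)}$ are finite or infinite together. In particular, $M(t)$ has all exponential moments if the jumps are bounded from above. If $X$ is not a subordinator, then $P(X(t)<0)>0$ for all $t>0$. Finally, the Wiener--Hopf factorization states that $X(\ee_q)$ is a sum of independent variables distributed as $M(\ee_q)$ and $I(\ee_q)$, and that
\begin{equation}\label{spitzer}
\int_0^\infty e^{-qt}Ee^{i\xi M(t)}dt=\frac1q\exp\int_0^\infty e^{-qt}\big(Ee^{i\xi X(t)^+}-1\big)\frac{dt}t .
\end{equation}
We need these two statements at fixed times.

\begin{lemma}
For each $S>0$
\begin{align}
\int_0^SP(X(t)\in\cdot)\,dt&=\int_0^SP\big(M(t)+I'(S-t)\in\cdot\big)\,dt,\label{WH1}\\
S\,P(M(S)\in\cdot)&=\int_0^SP\big(M(t)+X'(S-t)^+\in\cdot\big)\,dt.\label{WH2}
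\end{align}
\end{lemma}

\begin{proof}
The Fourier transforms of all four measures are continuous in $S$, so it is enough to compare their Laplace transforms in $S$. For \eqref{WH1} these are $q^{-2}Ee^{i\xi X(\ee_q)}$ and $q^{-2}Ee^{i\xi M(\ee_q)}Ee^{i\xi I(\ee_q)}$. For \eqref{WH2}, differentiate \eqref{spitzer} in $q$.
\end{proof}

\begin{lemma}\label{l:time}
If $\ep>0$ and $\rho((2\ep,\infty))>0$, then $E(T-\tau_v)^+\le CG_T(v+\ep)$ for all $v>0$.
\end{lemma}

\begin{proof}
For small $r$, a jump greater than $2\ep$ occurs before time $r$ with probability at least $cr$. Independently, the process without such jumps stays above $-\ep$ on $[0,r]$ with probability at least $1/2$. Hence $G_r(\ep)\ge cr$ for all $r\le T$. Apply the strong Markov property at $\tau_v$.
\end{proof}

\begin{lemma}\label{l:abel}
Let $f_n$ be continuous nondecreasing functions with $f_n(-\infty)=0$ and $0<Ef_n(X(T))<\infty$. Suppose that $f_n(A)=o(Ef_n(X(T)))$ for each $A$. Then all limit points of $Ef_n(M(T))/Ef_n(X(T))$ lie between the lower and upper limits of $R_T$.
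\end{lemma}

\begin{proof}
The ratio equals $\int G_T\,df_n/\int F_T\,df_n$. The half-line $(-\infty,A]$ contributes at most $f_n(A)$ to each integral.
\end{proof}

The next lemma is a form of the principle of one big jump. We write $\mu f(y)=\int f(x+y)\mu(dx)$.

\begin{lemma}\label{l:jump}
Let $\al<\infty$ and $\psi(\al)<\infty$. Let $f_n\ge0$ be nondecreasing functions such that
\begin{itemize}
\item[(a)] $f_n(y)\to0$ for all $y$, and $\nu f_n(y)\to H(y)\le Ce^{\al y}$ for $y\in\Gamma$;
\item[(b)] $f_n(y)+\nu f_n(y)\le Ce^{Cy}$ for $y\ge0$;
\item[(c)] for each $\eta>0$, if $K$ and $n$ are large enough, then $\nu_K^{*2}f_n\le\eta\,\nu_Kf_n$ on $[0,\infty)$.
\end{itemize}
Then
\begin{equation}\label{two}
Ef_n(M(T))\to\int_0^TEH\Big(\sup_{s\le t\le T}X(t)\Big)ds,\qquad Ef_n(X(T))\to T\,EH(X(T)).
\end{equation}
\end{lemma}

\begin{proof}
Let $N$ be the number of jumps greater than $K$ on $[0,T]$. Let $Y$ be the process without these jumps, and $\overline Y=\sup_{t\le T}Y(t)\le M(T)$. The variable $\overline Y$ has all exponential moments, so (b) justifies dominated convergence below. By (a), $Ef_n(\overline Y)\to0$ and $\nu_Kf_n\to H$ on $\Gamma$.

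If $N=1$ and the jump has size $x$ and time $s$, then $f_n(M(T))$ differs from $f_n(x+\sup_{[s,T]}Y)$ by at most $f_n(\overline Y)$. Therefore
$$
E[f_n(M(T));N\le1]\to P(N=0)\int_0^TEH\big(\sup\nolimits_{[s,T]}Y\big)ds
=\int_0^TE\big[H\big(\sup\nolimits_{[s,T]}X\big);N=0\big]ds .
$$
As $K\to\infty$, this increases to the first limit in \eqref{two}. For $\eta<1$ and large $K,n$, iteration of (c) gives
$$
E[f_n(M(T));N\ge2]\le\sum_{j\ge2}\frac{T^j}{j!}E\nu_K^{*j}f_n(\overline Y)\le\eta e^TE\nu_Kf_n(\overline Y).
$$
The right side tends to $\eta e^TEH(\overline Y)\le C\eta Ee^{\al M(T)}$. This proves the first relation. The second follows in the same way, with $Y(T)$ in place of $\sup_{[s,T]}Y$.
\end{proof}

The limits in \eqref{two} are linear in $H$. For $H(y)=e^{zy}$ with $\re z=\al$ they equal
\begin{equation}\label{expl}
a_z(T)\,Te^{T\psi(z)}\quad\mbox{and}\quad Te^{T\psi(z)} .
\end{equation}

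\begin{corollary}\label{c:jump}
Let $\al<\infty$, $\psi(\al)<\infty$ and
\begin{equation}\label{OS}
V_1(u-1)\le CV_1(u),\qquad \lim_{K\to\infty}\limsup_{u\to\infty}\frac{\nu_K^{*2}((u,\infty))}{V_1(u)}=0 .
\end{equation}
Let $u_n\to\infty$ and $V_1(u_n-y)/V_1(u_n)\to H(y)\le Ce^{\al y}$ for $y\in\Gamma$. Then $G_T(u_n)/V_1(u_n)$ and $F_T(u_n)/V_1(u_n)$ converge to the two limits in \eqref{two}.
\end{corollary}

\begin{proof}
Take $f_n=\mathbf 1_{(u_n,\infty)}/V_1(u_n)$. Condition (a) is clear. Condition (b) follows from the first part of \eqref{OS}, because $f_n(y)\le1/V_1(y)$. For large $K$ we have $\nu_K^{*2}((u,\infty))\le\eta\nu_K((u,\infty))$ for all $u$. Indeed, for $u\ge K$ this follows from \eqref{OS} and monotonicity in $K$, and for $u<K$ it reads $V_1(K)^2\le\eta V_1(K)$. This gives (c).
\end{proof}

We also use three classical theorems.

\smallskip\noindent{\it Deny's theorem} \cite{D}. Let $\mu$ be a finite measure on $[0,\infty)$, not concentrated at $0$. If a continuous function $h\ge0$, $h\not\equiv0$, satisfies $\mu h=h$ on $\R$, then $h(y)=e^{-\beta y}p(y)$, where $\beta$ is real, $\int e^{-\beta x}\mu(dx)=1$ and $p$ is periodic (possibly constant).

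\smallskip\noindent{\it Titchmarsh's theorem} \cite{T}. If $f,g$ are continuous on $[0,T)$, $g(0)\ne0$ and $\int_0^Sf(t)g(S-t)dt=0$ for all $S<T$, then $f=0$ on $[0,T)$.

\smallskip\noindent{\it The Bertoin--Doney theorem} \cite{BD}. If $t^{-1}\int_0^tP(X(s)>0)ds$ has a limit as $t\to0$, then $P(X(t)>0)$ has the same limit.

\section{Proof of Theorem \ref{t:main}}

We use Theorem \ref{t:const}, whose proof in Section \ref{s:const} does not depend on this section.

\subsection{Sufficiency}
Case (B) is contained in Theorem \ref{t:const}(b). In case (A), for $u>2K$,
$$
\nu_K^{*2}((u,\infty))=V_2(u)-2\int_{(1,K]}V_1(u-x)\nu(dx).
$$
Divided by $V_1(u)$, this tends to $2\int e^{\al x}\nu_K(dx)$. So \eqref{OS} holds, and Corollary \ref{c:jump} with \eqref{expl} gives $R_T(u)\to a_\al(T)$. Since $\al>0$ and $P(X(t)<0)>0$, we have $k_\al(t)>1$ for $t>0$. Hence $a_\al(T)>1$.

\subsection{Two estimates}
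From now on (i) holds and $T=T_0$. If there are no positive jumps, Theorem \ref{t:const}(b) gives (B). So let $\rho((0,\infty))>0$. Then Theorem \ref{t:const}(a) shows that $0<\al<\infty$, $\psi(\al)<\infty$ and $a(t)=a_\al(t)$ for $t\le T$. Clearly $X$ is not a subordinator. Thus $a(t)$ is continuous, $a(t)>1$ and $a(0+)=1$.

It remains to prove \eqref{ce}. We first show that the normalized tails have nontrivial limits along subsequences. These limits solve a linear equation, and we then find its positive solutions.

\begin{lemma}\label{l:apriori}
For all real $u$ and $y$ we have $G_T(u+y)\le Ce^{Cy^-}G_T(u)$, where $y^-=\max\{-y,0\}$. Moreover, there is $t_0\in(0,T)$ such that $G_{t_0}(u)\ge cG_T(u)$ for large $u$.
\end{lemma}

\begin{proof}
The integral $\int_v^{v+1}(G_T-F_T)du$ is the expected length of $[X(T),M(T))\cap[v,v+1]$. This length vanishes unless $\tau_v<T$. In that case it is at most $\min\{1,\sup_{[\tau_v,T]}X-X(T)\}$. On the other hand, $a(T)>1$, so the integral is at least $cG_T(v+1)$ for large $v$. The strong Markov property and \eqref{sqrt} give
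\begin{equation}\label{key}
G_T(v+1)\le CE\sqrt{(T-\tau_v)^+}.
\end{equation}
The positive jumps are unbounded because $\al<\infty$. So the Cauchy--Schwarz inequality and Lemma \ref{l:time} with $\ep=3$ yield
$$
G_T(v+1)^2\le CG_T(v)G_T(v+3).
$$
For $d_j=\log(G_T(j)/G_T(j+1))\ge0$ this means $d_{j+1}+d_{j+2}\le d_j+C$. Hence
$$
d_{j+1}+\tfrac23d_{j+2}\le\tfrac23d_j+\tfrac13d_{j+1}+C\le\tfrac23\big(d_j+\tfrac23d_{j+1}\big)+C .
$$
So the $d_j$ are bounded, which proves the first claim. Now \eqref{key} gives
$$
G_T(v)\le C\sqrt\delta\,G_T(v)+C\sqrt T\,G_{T-\delta}(v)
$$
for $0<\delta<T$. A small $\delta$ yields the second claim.
\end{proof}

\subsection{The limit equation}
Let $Y$ be the process $X$ without its jumps greater than $1$, and let $\la=\nu(\R)$. Then
\begin{equation}\label{series}
F_t(u)=e^{-\la t}\sum_{j\ge0}\frac{t^j}{j!}EV_j(u-Y(t)).
\end{equation}
Fix a sequence $u_n\to\infty$ and put $c_n=G_T(u_n)$. If $P(Y(T)\ge-A)\ge1/2$, then \eqref{series} gives $T^jV_j(u+A)/j!\le CF_T(u)$. By Lemma \ref{l:apriori},
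\begin{equation}\label{dom}
V_j(u_n+y)/c_n\le Cj!\,T^{-j}e^{Cy^-}\quad\mbox{for all }j,n,y .
\end{equation}
By Helly's theorem we may pass to a subsequence along which $V_j(u_n+y)/c_n\to H_j(y)$ for all $j$ and $y$. Clearly $H_0=0$. Write $\mu*h(y)=\int h(y-x)\mu(dx)$. Then
\begin{equation}\label{fatou}
H_{j+1}\ge\nu*H_j,\qquad H_j\ge j\,\nu^{*(j-1)}*H_1\qquad(j\ge1).
\end{equation}
The first inequality is Fatou's lemma. For the second, note that when $u>jK$ the $j$ sets
$$
\{x_1+\dots+x_j>u,\ x_l\le K\mbox{ for }l\ne i\},\qquad i=1,\dots,j,
$$
are disjoint. Let $n\to\infty$ and then $K\to\infty$.

By \eqref{dom} and dominated convergence, for $t<T$
$$
\frac{F_t(u_n+y)}{c_n}\to f(t,y):=e^{-\la t}\sum_{j\ge1}\frac{t^j}{j!}EH_j(y-Y(t)).
$$
By (i), $G_t(u_n+y)/c_n\to a(t)f(t,y)$. Lemma \ref{l:apriori} gives $f(t_0,0)>0$. So some $H_j$ is positive at a point and, being nonincreasing, on a half-line. Evaluate \eqref{WH1} on $(u_n+y,\infty)$, divide by $c_n$ and use bounded convergence. We find that $\phi=f$ solves
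\begin{equation}\label{E}
\int_0^S\phi(t,y)\,dt=\int_0^Sa(t)\,E\phi(t,y-I(S-t))\,dt,\qquad S<T,\ y\in\R .
\end{equation}

Call a sequence $(h_j)_{j\ge1}$ of nonnegative $C^2$ functions {\it admissible} if it has three properties:
\begin{itemize}
\item $|h_j^{(i)}(y)|\le Cj!\,T^{-j}e^{Cy^-}$ for $i=0,1,2$ and all $j,y$;
\item each $\nu*h_j$ is locally bounded;
\item equation \eqref{E} holds for $\phi(t,y)=e^{-\la t}\sum_{j\ge1}\frac{t^j}{j!}Eh_j(y-Y(t))$.
\end{itemize}
Equation \eqref{E} is linear and invariant under shifts of $y$. So, by \eqref{dom} and \eqref{fatou}, the sequence $(H_j*\zeta)$ is admissible and nonzero for each smooth probability density $\zeta$ with compact support.

There is also an explicit solution. Let $\re z=\al$. Integrate $e^{zx}$ against \eqref{WH1} and convolve the result in time with $e^{t\psi(z)}$. This gives
\begin{equation}\label{Ez}
\int_0^Ste^{t\psi(z)}dt=\int_0^Sa_z(t)\,te^{t\psi(z)}Ee^{zI(S-t)}dt .
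\end{equation}
Taking $z=\al$, we see that the sequence $h_j^0(y)=j\hat\nu^{j-1}e^{-\al y}$, for which $\phi(t,y)=te^{t\psi(\al)-\al y}$, is admissible.

\subsection{Solutions of the limit equation}
The central step is to let $S\to0$ in \eqref{E}. It shows that the tail cannot be produced only by two or more large jumps.

\begin{proposition}\label{p:rigid}
If $(h_j)$ is admissible and nonzero, then $h_1\not\equiv0$ and $e^{\al y}h_1(y)$ is periodic.
\end{proposition}

\begin{proof}
Let $m$ be the first index with $h_m\not\equiv0$, and put $h=h_m$.

\smallskip\noindent{\it Step 1.} Let $g(t,y)=m!\,t^{-m}a(t)\phi(t,y)$. For $y\ge y_0$ and $i=0,1$,
$$
|Eh^{(i)}(y-Y(t))-h^{(i)}(y)|\le CE\big[\min\{1,|Y(t)|\}e^{CY(t)^+}\big]\to0\quad\mbox{as }t\to0 .
$$
The terms with $j>m$ contribute $O(t)$ to $g$ and $\partial_yg$. So $g(t,\cdot)\to h$ and $\partial_yg(t,\cdot)\to h'$ as $t\to0$, uniformly on each half-line $[y_0,\infty)$. Equation \eqref{E} can be written as
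$$
\int_0^St^m\Big(1-\frac1{a(t)}\Big)g(t,y)\,dt=\int_0^St^mE\big[g(t,y)-g(t,y-I(S-t))\big]dt .
$$
Put $\omega(r)=E(1-e^{\al I(r)})$, which is positive for $r>0$, and
$$
J_m(S)=\int_0^St^m\Big(1-\frac1{a(t)}\Big)dt,\qquad L_m(S)=\int_0^St^m\omega(S-t)\,dt .
$$
Define a probability measure on $[0,\infty)$ by
$$
\pi_S(dx)=\frac{1-e^{-\al x}}{L_m(S)}\int_0^St^mP(-I(S-t)\in dx)\,dt .
$$
Since $\min\{1,x\}\le C(1-e^{-\al x})$, we obtain for each $y$, as $S\to0$,
\begin{equation}\label{small}
\frac{J_m(S)}{L_m(S)}\big(h(y)+o(1)\big)=\int\frac{h(y)-h(y+x)}{1-e^{-\al x}}\,\pi_S(dx)+o(1).
\end{equation}
The integrand, defined as $-h'(y)/\al$ at $x=0$, is bounded and continuous in $x$. The same computation applied to $(h_j^0)$ gives
\begin{equation}\label{JL}
J_1(S)\sim L_1(S)\quad\mbox{as }S\to0 .
\end{equation}

\smallskip\noindent{\it Step 2.} We compare $J_m$ with $L_m$ when $m\ge2$. By \eqref{sqrt} and \eqref{JL}, $J_1(t)=O(t^{5/2})$. So $t^{-9/4}J_1(t)$ attains its maximum over $(0,1/i]$ at some point $S_i$, and $J_1(t)\le(t/S_i)^{9/4}J_1(S_i)$ for $t\le S_i$. For $S=S_i$, integration by parts gives
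$$
J_m(S)=S^{m-1}J_1(S)-(m-1)\int_0^St^{m-2}J_1(t)\,dt\ge\frac9{4m+5}S^{m-1}J_1(S).
$$
The function $t^{m-1}$ increases and $\omega(S-t)$ decreases in $t$. Chebyshev's integral inequality for the probability measure $2S^{-2}t\,dt$ on $[0,S]$ gives
$$
L_m(S)\le\frac2{m+1}S^{m-1}L_1(S).
$$
Hence
\begin{equation}\label{gap}
\liminf_{i\to\infty}\frac{J_m(S_i)}{L_m(S_i)}\ge\frac{9m+9}{8m+10}>1\qquad(m\ge2).
\end{equation}

\smallskip\noindent{\it Step 3.} The measures $\pi_S$, $S\le1$, are tight. Indeed, let $r\le1$ and $n=\lceil1/r\rceil$. Since $\omega$ is nondecreasing and subadditive, $\omega(1)\le n\omega(r)$. Considering $n$ consecutive intervals of length $r$, we get
$$
P\big(\sup\nolimits_{t\le2}|X(t)|\le x/2\big)\le\big(1-P(I(r)<-x)\big)^n\le e^{-nP(I(r)<-x)} .
$$
So $P(I(r)<-x)/\omega(r)\to0$ as $x\to\infty$, uniformly in $r\le1$. This implies tightness.

Pass to a subsequence along which $\pi_{S_i}$ converges to a probability measure $\pi$. By \eqref{small} at a point where $h>0$, the ratio $J_m(S_i)/L_m(S_i)$ has a finite limit $\kappa$. Here $\kappa=1$ if $m=1$, by \eqref{JL}, and $\kappa>1$ if $m\ge2$, by \eqref{gap}. For all $y$,
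\begin{equation}\label{gen}
\int\frac{h(y+x)-h(y)}{1-e^{-\al x}}\,\pi(dx)=-\kappa h(y).
\end{equation}

\smallskip\noindent{\it Step 4.} The left side of \eqref{gen} is the generator, applied to $h$, of a subordinator $\Sigma$ with drift $\pi(\{0\})/\al$ and L\'evy measure $(1-e^{-\al x})^{-1}\pi(dx)$ on $(0,\infty)$. Note that $Ee^{-\al\Sigma(1)}=e^{-1}$. Since $h$ and $h'$ are bounded on right half-lines, Dynkin's formula gives $Eh(y+\Sigma(1))=e^{-\kappa}h(y)$. By Deny's theorem, $h(y)=e^{-\beta y}p(y)$, where $Ee^{-\beta\Sigma(1)}=e^{-\kappa}$ and $p$ has some period $\ell>0$.

If $m\ge2$, then $\kappa>1$ and so $\beta>\al$. By the definition of $\al$,
$$
\int_0^\ell e^{\beta y}\,\nu*h(y)\,dy=\int e^{\beta x}\nu(dx)\int_0^\ell p(y)\,dy=\infty .
$$
This contradicts the local boundedness of $\nu*h$. Hence $m=1$, $\kappa=1$ and $\beta=\al$.
\end{proof}

\begin{proposition}\label{p:solve}
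Let $h_j=H_j*\zeta$. Then $h_1\not\equiv0$, $h_1(y+w)=e^{-\al w}h_1(y)$ for $w\in\Gamma$, and $h_2=2\hat\nu h_1$.
\end{proposition}

\begin{proof}
By Proposition \ref{p:rigid}, $h_1(y)=e^{-\al y}p(y)$, where $p$ has a period $\ell$ and a mean value $\bar p>0$.

\smallskip\noindent{\it Step 1.} The functions $r_j=h_j-j\nu^{*(j-1)}*h_1$ are nonnegative by \eqref{fatou}, and continuous because $\hat\nu<\infty$. Put $\mathcal Ah(y)=\ell^{-1}\int_0^\ell e^{\al v}h(y+v)dv$. Then $\mathcal Ah_1(y)=\bar pe^{-\al y}$, and therefore
$$
\mathcal Ar_j=\mathcal Ah_j-\bar p\,h_j^0 .
$$
This is a nonnegative difference of admissible sequences, so it is admissible. Its first term is zero. By Proposition \ref{p:rigid} all its terms are zero, and hence $r_j=0$ for all $j$. Thus
\begin{equation}\label{onejump}
h_2=2\nu*h_1,\qquad \phi(t,y)=t\,Eh_1(y-X(t)).
\end{equation}

\smallskip\noindent{\it Step 2.} Let $\xi\in(2\pi/\ell)\Z$ be such that $\hat p=\int_0^\ell e^{i\xi y}p(y)dy\ne0$, and put $z=\al+i\xi$. By \eqref{onejump},
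$$
\int_0^\ell e^{zy}\phi(t,y-x)\,dy=\hat p\,te^{t\psi(z)}e^{zx}.
$$
So \eqref{E} implies that \eqref{Ez} remains true for $S<T$ when $a_z$ is replaced by $a=a_\al$. By Titchmarsh's theorem $a_z=a_\al$ on $(0,T)$, and hence $k_z=k_\al$ there.

Put $l_z(t)=e^{-t\psi(z)}Ee^{zX(t)^+}$. Identity \eqref{WH2} gives $Sk_z(S)=\int_0^Sk_z(t)l_z(S-t)dt$, and the same holds with $\al$ in place of $z$. A second use of Titchmarsh's theorem gives $l_z=l_\al$ on $(0,T)$. Since $l_z(t)-1=e^{-t\psi(z)}E[1-e^{zX(t)};X(t)<0]$, this means that
$$
\frac{E[1-e^{zX(t)};X(t)<0]}{E[1-e^{\al X(t)};X(t)<0]}=\frac{Ee^{zX(t)}}{Ee^{\al X(t)}},\qquad0<t<T .
$$
The left side has real part at least $1$, and the right side has modulus at most $1$. So both equal $1$, and $e^{i\xi X(t)}=1$ a.s. This holds for $t<T$ and hence for all $t$. Therefore $e^{i\xi w}=1$ for $w\in\Gamma$.

This is true for every frequency $\xi$ present in $p$, so $p$ is invariant under shifts from $\Gamma$. Since $\nu$ is concentrated on $\Gamma$, \eqref{onejump} gives $h_2=2\hat\nu h_1$.
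\end{proof}

\subsection{End of the proof}
The density $\zeta$ is arbitrary, so the identities of Proposition \ref{p:solve} hold for $H_1$ and $H_2$ at almost every $y$. If $\Gamma=\R$, then $H_1(y)=ce^{-\al y}$ and $H_2(y)=2\hat\nu ce^{-\al y}$ almost everywhere, and by monotonicity everywhere. If $\Gamma=d\Z$, we may take $u_n\in d\Z$ from the start, because the $V_j$ are constant on the intervals $[id,(i+1)d)$. The $H_j$ are then constant on these intervals, and again the identities hold everywhere. In both cases $H_1(0)>0$, and
$$
\frac{V_1(u_n+w)}{V_1(u_n)}\to e^{-\al w}\quad(w\in\Gamma),\qquad\frac{V_2(u_n)}{V_1(u_n)}\to2\hat\nu .
$$
Every sequence tending to infinity has a subsequence with this property. This proves \eqref{ce}. \qed

\section{Proof of Theorem \ref{t:const}}\label{s:const}

Let $\theta>0$ and $0<\psi(\theta)<\infty$. The function $k_\theta$ is nondecreasing, because $M(s+t)$ stochastically dominates $X(s)+M'(t)$. For $r>0$ and $q=\psi(\theta)+r$ we have $Ee^{\theta X(\ee_q)}=q/r$, so the Wiener--Hopf factorization gives
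\begin{equation}\label{ker}
Ek_\theta(\ee_r)=\frac rqEe^{\theta M(\ee_q)}=\frac1{Ee^{\theta I(\ee_q)}} .
\end{equation}
Letting $r\to0$, we obtain
\begin{equation}\label{kinf}
1\le k_\theta(T)\le k_\theta(\infty)=1/Ee^{\theta I(\ee_{\psi(\theta)})}.
\end{equation}

\subsection{Part (a) when $\al=\infty$ or $\psi(\al)=\infty$}
As $\theta\uparrow\al$ we have $\psi(\theta)/(1+\theta)^2\to\infty$; for $\al=\infty$ this is because positive jumps make $\psi$ grow at least exponentially. By \eqref{sqrt},
$$
1-Ee^{\theta I(\ee_{\psi(\theta)})}\le C(1+\theta)/\sqrt{\psi(\theta)}\to0 .
$$
So $k_\theta(T)\to1$ by \eqref{kinf}. Apply Lemma \ref{l:abel} to the functions $e^{\theta x}$.

\subsection{Part (a) when $\al<\infty$ and $\psi(\al)<\infty$}
We use slowly growing submultiplicative weights, an idea taken from \cite{Ru,FK}. For $\ep\in(0,1)$ put
$$
w(x)=\exp(\ep\min\{x^+,L\}),\qquad f_\ep(x)=\ep^{-1/2}e^{\al x}(w(x)-1).
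$$
Since $\int e^{(\al+\ep)x}\nu(dx)=\infty$, we can choose $L=L(\ep)$ so that $\int f_\ep\,d\nu=1$. We check the conditions of Lemma \ref{l:jump} as $\ep\to0$.

We have $|w(x+y)-w(x)|\le\ep e^{|y|}w(x)$. Hence $f_\ep(y)\le\sqrt\ep\,e^{(\al+1)y^+}$ and
$$
|e^{-\al y}\nu f_\ep(y)-1|\le\sqrt\ep\,e^{|y|}(\hat\nu+1).
$$
This gives (a) and (b) with $H(y)=e^{\al y}$. Further, $w$ is nondecreasing and submultiplicative, so for $x_1,x_2,y\ge0$
$$
f_\ep(x_1+x_2+y)\le f_\ep(x_1+y)e^{\al x_2}w(x_2)+f_\ep(x_2+y)e^{\al x_1}.
$$
Therefore $\nu_K^{*2}f_\ep\le\big(2\int e^{\al x}\nu_K(dx)+\sqrt\ep\big)\nu_Kf_\ep$ on $[0,\infty)$, which is (c). By \eqref{two} and \eqref{expl}, $Ef_\ep(X(T))$ has a positive limit and $Ef_\ep(M(T))/Ef_\ep(X(T))\to a_\al(T)$. Lemma \ref{l:abel} completes the proof of (a).

\subsection{Part (b)}
Now $\psi(\theta)=O(\theta^2)$, and $\psi(\theta)/\theta\to\infty$ because $X(1)$ is unbounded from above. The variable $M(\ee_q)$ is exponential with parameter $\theta_q$, the positive root of $\psi=q$ \cite[Chapter VII]{Be}. So \eqref{ker} reads
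$$
Ek_\theta(\ee_r)=\frac{r\theta_q}{q(\theta_q-\theta)} .
$$
Letting $r\to0$ gives $k_\theta(\infty)=\theta\psi'(\theta)/\psi(\theta)$. For $r=1$, convexity gives $\theta_q-\theta\le1/\psi'(\theta)$, so $Ek_\theta(\ee_1)\ge\theta\psi'(\theta)/(\psi(\theta)+1)$. As $k_\theta$ is nondecreasing, it follows that
$$
k_\theta(T)\sim\theta\psi'(\theta)/\psi(\theta)\quad\mbox{as }\theta\to\infty .
$$
If $R_T(u)\to\gamma$, then Lemma \ref{l:abel} gives $\theta\psi'(\theta)/\psi(\theta)\to\gamma$. Hence $\gamma\le2$ and $\psi$ is regularly varying with index $\gamma$.

Conversely, let $\psi$ be regularly varying with index $\gamma$. By convexity $\theta\psi'(\theta)/\psi(\theta)\to\gamma$. By the factorization and \eqref{kinf},
$$
P(X(\ee_q)>0)=Ee^{\theta_qI(\ee_q)}=1/k_{\theta_q}(\infty)\to1/\gamma\quad\mbox{as }q\to\infty .
$$
Karamata's Tauberian theorem and the Bertoin--Doney theorem give $F_t(0)\to1/\gamma$ as $t\to0$. There is no overshoot, so
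$$
G_T(u)=P(\tau_u<T),\qquad F_T(u)=E[F_{T-\tau_u}(0);\tau_u<T].
$$
It remains to show that $P(\tau_u\le T-\delta)=o(G_T(u))$ for each $\delta\in(0,T)$.

Let $n=[u]$. Then $\tau_u$ is a sum of $n$ independent copies of $\tau_{u/n}$. Given $\tau_u\le T-\delta$, the last summand has mean at most $T/n$, by symmetry. So it is at most $2T/n$ with conditional probability at least $1/2$. With $P_u=P(\tau_{u-u/n}\le T-\delta)$ we get
$$
P(\tau_u\le T-\delta)\le2P_u\,P(\tau_1\le2T/n),\qquad G_T(u)\ge P_u\,P(\tau_2<\delta).
$$
Since $P(\tau_1\le2T/n)\to0$ and $P(\tau_2<\delta)>0$, the claim follows. \qed

\section{Proof of Theorem \ref{t:example}}

For $z=\al+i\xi$ with $\al,\xi>0$ and for $\delta\ge0$, let $Z$ have the L\'evy density
$$
\delta x^{-2}e^{-\al x}(2+\cos\xi x),\qquad x>1 .
$$
Put $\Psi_\delta(z)=a_z(1)-a_\al(1)$, both terms being computed for $X=B+Z$ with these parameters.

\smallskip\noindent{\it Step 1.} It is enough to find $\delta>0$ and $z$ with $\Psi_\delta(z)=0$. Indeed, for $\delta>0$ the parameter $\al$ agrees with the one defined in Section 2, $\psi(\al)<\infty$, and
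$$
V_1(u)=\delta u^{-2}e^{-\al u}\big(2/\al+\re(e^{-i\xi u}/z)+o(1)\big).
$$
The first relation in \eqref{ce} fails for $y=\pi/\xi$. But \eqref{OS} holds, because the density of $\nu_K^{*2}$ is at most $CK^{-1}x^{-2}e^{-\al x}$. If $u_n\to\infty$ and $e^{-i\xi u_n}$ converges, then Corollary \ref{c:jump} applies with a positive function of the form $H(y)=c_0e^{\al y}+\re(c_1e^{zy})$. When $a_z(1)=a_\al(1)$, \eqref{expl} gives $R_1(u_n)\to a_\al(1)$. Hence $R_1(u)\to a_\al(1)>1$.

\smallskip\noindent{\it Step 2.} The function $\Psi_\delta(z)$ is jointly continuous in $z$ and $\delta\in[0,1]$. To see this, expand $Ee^{zM(t)}$ and $Ee^{\al M(t)}$ according to the number, times and sizes $x_i$ of the jumps. The integrands are bounded by $\exp(\al\sup_{s\le1}B(s))\prod3x_i^{-2}$, so dominated convergence applies.

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density, extended to entire functions. For $\delta=0$ we have $k_z(t)=2\Phi(z\sqrt t)$, and
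$$
a_z(1)=2(1-z^{-2})\Phi(z)+2z^{-1}\varphi(z)+z^{-2}=2-z^{-2}+4z^{-3}\varphi(z)(1+o(1))
$$
as $z\to\infty$ in the closed first quadrant. Here we used $1-\Phi(z)=\varphi(z)(z^{-1}-z^{-3}+O(z^{-5}))$.

Take $z=z_n(v)=(4\pi in-\log n+2v)^{1/2}$. Then $z^2/\al^2\to2i$ and $e^{-z^2/2}=\sqrt n\,e^{-v}$. Therefore, locally uniformly in $v\in\mathbf C$,
$$
z_n(v)^2\,\Psi_0(z_n(v))\to2i-1+c_2e^{-v}\quad\mbox{as }n\to\infty,
$$
with a complex constant $c_2\ne0$. The limit has a simple zero, so it has winding number $1$ on a small circle around this zero. Fix a large $n$ and then a small $\delta>0$. The continuous function $z_n(v)^2\Psi_\delta(z_n(v))$ has the same winding number, and so it vanishes inside the circle. \qed

\section{Proof of Theorem \ref{t:one}}

We first show that a path which passes the level shortly before time $T$ seldom ends below it. The estimate is uniform in the level and needs no assumption on the tail of $\rho$.

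\begin{proposition}\label{p:late}
Assume \eqref{H}, and let $\rho((2\ep,\infty))>0$ for some $\ep>0$. There is $\kappa>0$ such that for all small $s$ and all $u>\ep$
$$
P(T-s\le\tau_u<T,\ X(T)\le u)\le Cs^{\kappa}G_T(u).
$$
\end{proposition}

\begin{proof}
{\it Step 1.} Let $Q(\ell)=\sigma^2\ell^{-2}+\int\min\{1,x^2\ell^{-2}\}\rho(dx)$. We claim that there is $\kappa\in(0,1/16]$ such that for each small $s$ one can choose $\ell\ge0$ with
\begin{equation}\label{scale}
P(I(s)<-\ell)\le Cs^{1/4},\qquad\mbox{and either $\ell=0$ or }Q(\ell)\ge s^{-8\kappa}.
\end{equation}
Under the second alternative in \eqref{H}, take $\ell=s^{1/4}$ and use \eqref{sqrt}. Assume the first one. If $Q$ is bounded, then $X$ is a compound Poisson process with nonnegative drift, and we take $\ell=0$. Otherwise choose $\ell$ with $Q(\ell)=s^{-1/2}$. Removing the jumps of modulus greater than $\ell$ and using Kolmogorov's inequality, we find a number $b_\ell$ with
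$$
P\big(\sup\nolimits_{t\le s}|X(t)-b_\ell t|>\ell/2\big)\le4sQ(\ell)=4\sqrt s .
$$
Since $P(X(s)\ge0)\ge c$, this forces $b_\ell s\ge-\ell/2$ for small $s$, and \eqref{scale} follows.

\smallskip\noindent{\it Step 2.} Let $\ell>0$ and $r=s^{4\kappa}$. Fix an integer $m>1/\kappa$ and put $\ep'=\ep/(6m)$. Let $Y$ be the sum of $\sigma B$ and the compensated jumps of $X$ of modulus at most $\ep'$. Put $W=Y(r)$ and $q(x)=P(W>x)$. We show that for small $s$ and all $x$
\begin{equation}\label{conc1}
P(x<W\le x+\ell)\le Cs^\kappa q(x)+2s^2 .
\end{equation}
The argument adapts the concentration inequality technique of Stein's method \cite{CGS}.

Let $\chi(y)=\operatorname{sign}(y)\min\{1,|y|/\ell\}$. Let $U$ be the sum of $\sigma B(r)/\ell$ and the compensated sum of $\chi(\Delta Y(t))$ over $t\le r$. Then $L:=EU^2\ge r(Q(\ell)-C)\ge s^{-4\kappa}/2$. Since $e^y-1-y\le y^2$ for $|y|\le1$, we have $Ee^{U/\sqrt L}\le e$. Hence
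$$
E[U;U>L^{3/4}]\le C\sqrt L\exp(-L^{1/4}/2).
$$
Let $g(w)=\min\{3,(1+(w-x)/\ell)^+\}$. Gaussian integration by parts and Mecke's formula for the Poisson measure of jumps give
$$
E[Ug(W)]=\frac{r\sigma^2}\ell Eg'(W)+r\int_{|y|\le\ep'}\chi(y)E[g(W+y)-g(W)]\rho(dy).
$$
The product $\chi(y)(g(w+y)-g(w))$ is always nonnegative. For $w\in(x,x+\ell]$ it is at least $\chi(y)^2$, and $g'(w)=1/\ell$. So the right side is at least $L\,P(x<W\le x+\ell)$. The left side is at most $3L^{3/4}q(x-\ell)+3E[U;U>L^{3/4}]$. With $\eta=3L^{-1/4}\le Cs^\kappa$ we get, for small $s$,
\begin{equation}\label{rec}
q(x)-q(x+\ell)\le\eta q(x-\ell)+s^2\quad\mbox{for all }x .
\end{equation}

We may assume $\eta\le1/6$. Suppose that $q(x-\ell)>2q(x)+4s^2$ for some $x$. Then \eqref{rec} at $x-\ell$ gives $\eta q(x-2\ell)\ge q(x-\ell)/2$. So
$$
q(x-2\ell)\ge3q(x-\ell)>2q(x-\ell)+4s^2 .
$$
By induction $q(x-j\ell)\to\infty$, which is impossible. Thus $q(x-\ell)\le2q(x)+4s^2$ for all $x$, and \eqref{rec} gives \eqref{conc1}.

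\smallskip\noindent{\it Step 3.} We replace the absolute error in \eqref{conc1} by a relative one:
\begin{equation}\label{conc2}
P(x<W\le x+\ell)\le Cs^\kappa q(x)+4s^2q(x-\ep)\quad\mbox{for all }x .
\end{equation}
To leave $[-\ep/3,\ep/3]$, the process $Y$ must make $m$ successive moves of size at least $\ep'$. By the strong Markov property and Kolmogorov's inequality,
$$
P\big(\sup\nolimits_{t\le r}|Y(t)|>\ep/3\big)\le(Cr)^m\le s^2
$$
for small $s$. Also $P(\inf_{t\le r}Y(t)>-\ep/3)\ge1/2$. If $x\le2\ep/3$, then $q(x-\ep)\ge1/2$ and \eqref{conc1} applies. If $x>2\ep/3$, let $\vartheta$ be the first passage time of $Y$ over $x-2\ep/3$. The overshoot is at most $\ep/3$. So $q(x)\le s^2P(\vartheta\le r)$, while $q(x-\ep)\ge P(\vartheta\le r)/2$. This proves \eqref{conc2}.

\smallskip\noindent{\it Step 4.} Let $M^*=\sup_{T-s\le t\le T-s/2}X(t)$. By the strong Markov property,
$$
P(T-s\le\tau_u<T-s/2,\ X(T)\le u)\le P(u<M^*\le u+\ell)+P(I(s)<-\ell)G_T(u).
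$$
The first term on the right vanishes if $\ell=0$. Otherwise $M^*-W$ is independent of $W$, since $r\le T-s$ for small $s$. By \eqref{conc2} this term is at most
$$
Cs^\kappa G_T(u)+4s^2P(\tau_{u-\ep}\le T-s/2)\le C(s^\kappa+s)G_T(u),
$$
where we used Lemma \ref{l:time} and Markov's inequality. In view of \eqref{scale}, the whole right side is at most $Cs^\kappa G_T(u)$. Sum this estimate over $s,s/2,s/4,\dots$.
\end{proof}

\subsection{Proof of the criterion}
Note that $G_T(u)-F_T(u)=P(\tau_u<T,X(T)\le u)$. By Proposition \ref{p:late}, for small $s$ and any $A>0$,
$$
G_T(u)-F_T(u)\le\big(Cs^\kappa+P(I(T)<-A)\big)G_T(u)+P(\tau_u<T-s,\ O_u\le A).
$$
The function $r\mapsto P(X(r)>0)$ is positive and lower semicontinuous on $[s/2,T]$. By tightness there is $A'$ such that $P(0<X(r)\le A')\ge c$ on this interval. Hence
$$
P(\tau_u<T-s,\ O_u\le A)\le CP(u<X(T-s/2)\le u+A+A').
$$
Under \eqref{crit} this is $o(F_T(u))$. Letting $u\to\infty$, and then $A\to\infty$ and $s\to0$, we get $R_T(u)\to1$.

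Conversely, let $t<T$ and choose $\delta>0$ with $P(X(T-t)\le-\delta)>0$. Then
$$
G_T(u)-F_T(u)\ge cP(u<X(t)\le u+\delta).
$$
Covering $(u,u+1]$ by intervals of length $\delta$, we see that $R_T(u)\to1$ implies \eqref{crit}.

\subsection{Light tails}
We show that $F_t(u)=o(F_T(u))$ for $t<T$. Write $X=Y+Z$, where $Z$ is the compound Poisson part with L\'evy measure $\nu_K$, and fix $t'\in(t,T)$. For each $j$ we have $\nu_K^{*j}((u,\infty))=o(P(Z(t')>u))$. This is trivial if $\nu_K$ has bounded support. Otherwise it follows from $\nu_K^{*j}((u,\infty))=o(\nu_K^{*(j+1)}((u,\infty)))$, which is Lemma 4 of \cite{B00}. Comparing the Poisson series term by term, we get $P(Z(t)>u)=o(P(Z(t')>u))$. So for each $\eta>0$ there is $u_0$ such that
$$
F_t(u)\le\eta P(Z(t')+Y(t)>u)+P(Y(t)>u-u_0).
$$
The first term is at most $C\eta F_T(u)$, because $X(T)-Z(t')-Y(t)$ is independent of $Z(t')+Y(t)$ and is positive with positive probability.

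For the second term choose $K<K_1<K_2$ with $\nu_{K_2}\ne0$. Chernoff's bound with $\theta=K_1^{-1}\log u$ shows that this term is at most $\exp(-(1+o(1))K_1^{-1}u\log u)$. Requiring at least $u/K_2+C$ jumps greater than $K_2$ gives $F_T(u)\ge\exp(-(1+o(1))K_2^{-1}u\log u)$. So the second term is $o(F_T(u))$. \qed

\section{Proof of Theorem \ref{t:conj}}

If $\rho=0$, then $X=\sigma B$ and $R_T(u)=2$ for $u>0$. Let $\rho\ne0$. We must show that for large $u$
\begin{equation}\label{goal}
P(\tau_u<T,\ X(T)\le u)\le(1/2-c)G_T(u).
\end{equation}
If $X$ is a compound Poisson process, then $O_u>0$ and $P(X(r)<0)\le(1-e^{-T\rho(\R)})/2$ for $r\le T$, which gives \eqref{goal}. Otherwise $X(r)$ has no atoms \cite[Theorem 27.4]{S}, so $P(X(r)\le0)=1/2$ for $r>0$.

By Proposition \ref{p:late} we can fix $s\in(0,T)$ such that the left side of \eqref{goal} is at most $\frac12P(\tau_u<T-s)+\frac18G_T(u)$. So it remains to treat the levels $u$ with
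\begin{equation}\label{early}
P(\tau_u<T-s)>G_T(u)/2 .
\end{equation}
For these we show that the overshoot is not always small.

Choose $t_1\in(0,s/2]$ and $\delta>0$ with $\rho((6\delta,\infty))>0$ and $P(\delta\le X(t_1)\le2\delta)>0$. This is possible because $P(X(t)>0)=1/2$ and $X(t)\to0$ as $t\to0$. For a large $A$ the events
$$
E_\pm=\big\{\delta\le\pm X(t_1)\le2\delta,\ \sup\nolimits_{t\le t_1}|X(t)|\le A\big\}
$$
have the same positive probability. Let $X'(t)=X(t_1+t)-X(t_1)$, and let $\tau'$ be the first passage time of $X'$ over $u-2\delta$. For $u>A+2\delta$, on $E_\pm$ the process $X$ does not exceed $u$ before time $t_1+\tau'$. Suppose that $\tau'<T-s$.

\smallskip\noindent{\it Case 1: $X'(\tau')\ge u$.} On $E_+$ we have $\tau_u=t_1+\tau'<T$ and $O_u\ge\delta$.

\smallskip\noindent{\it Case 2: $X'(\tau')<u$.} On $E_-$ we have $X(t_1+\tau')\in[u-4\delta,u-\delta)$. With a positive probability not depending on $u$, the process then makes a jump greater than $6\delta$ within time $s/2$, having moved by at most $\delta$ before that jump. Again $\tau_u<T$ and $O_u\ge\delta$.

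\smallskip
Since $E_\pm$ are independent of $X'$, the two cases and \eqref{early} give
$$
P(\tau_u<T,\ O_u\ge\delta)\ge cP(\tau'<T-s)\ge cG_T(u)/2 .
$$
By symmetry $X(r)$ is distributed as the difference of two independent copies of $X(r/2)$. Hence, for $0<r\le T$,
$$
2P(-\delta<X(r)\le0)=P(|X(r)|<\delta)\ge\sum_{j\in\Z}P\big(j\delta\le X(r/2)<(j+1)\delta\big)^2\ge c,
$$
by tightness and the Cauchy--Schwarz inequality. The strong Markov property at $\tau_u$ now yields
$$
P(\tau_u<T,\ X(T)\le u)\le\tfrac12G_T(u)-cP(\tau_u<T,\ O_u\ge\delta),
$$
and \eqref{goal} follows. \qed

\section{Some comments}

\subsection{About condition \eqref{H}}
Theorems \ref{t:main} and \ref{t:const} do not use this condition, but it cannot be removed from Theorem \ref{t:one}. A Poisson process with negative drift satisfies \eqref{crit}, while \eqref{rel} fails for it \cite{B00}. For such processes the arithmetic of the jumps matters; compare Theorems 2.2 and 2.3 of \cite{B09}. We have no criterion for $a=1$ when there are positive jumps and \eqref{H} fails.

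\subsection{About a single value of $T$}
The process in Theorem \ref{t:example} is built on a nonreal root of $a_z(T)=a_\al(T)$ on the line $\re z=\al$. Suppose that $\Gamma=\R$, that there are positive jumps, and that \eqref{rel} holds with $a>1$ for one $T$. We do not know whether $\rho$ must be convolution equivalent when there is no such root.

\end{document}
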